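\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\osc}{osc}

\begin{document}

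\title{A Spectral Distance Criterion for\\ Abelian Codes and Trace Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A box in a finite Abelian group is a product of intervals with respect to some decomposition of the group into cyclic factors. We prove that a semisimple Abelian code on a group of bounded rank has relative distance at least $2^{-t}-o(1)$ whenever its spectrum is covered by $t+1$ boxes of relative width $o(1)$. The field is arbitrary, the boxes may refer to unrelated decompositions, and the constant $2^{-t}$ is best possible. For cyclic groups, the criterion is an uncertainty principle, valid in every characteristic, for spectra covered by boundedly many short arithmetic progressions. For groups of prime order, it also covers unions of boundedly many small sets of bounded doubling. For trace codes over $\F_Q$ of any length $n\mid Q-1$, it applies to all polynomials of degree $o(nQ^{-1/(t+1)})$. The Weil bound reaches only the case $t=1$. The main tool is a rank theorem for simultaneous blow-ups of a linear map over several field extensions, uniform in their degrees.
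\end{abstract}

\section{Introduction}

A semisimple Abelian code is determined by its spectrum, and a basic problem is to read its weights from that set. For divisibility, the problem was solved by Delsarte and McEliece \cite{DM}. Huang, Deng and Hu \cite{HDH} recently derived this theorem from a divisibility criterion for trace codes, and used the same criterion to study the $p$-adic valuation of the number of solutions of $f=y^q-y$. Here we ask about the size of these weights and solution counts.

The classical spectral estimates for the minimum distance are the BCH bound and its refinements by Hartmann--Tzeng, Roos, and van Lint--Wilson; see \cite{vLW}. For a cyclic code of length $n$ whose spectrum is one interval of length $o(n)$, the BCH bound gives distance $n-o(n)$. It says much less about a union of several short progressions with unrelated differences, since such a union may meet every long progression. Bounds on the roots of sparse polynomials \cite{CFKLLS} apply only when the spectrum has very few elements. For groups of prime order, Tao's uncertainty principle \cite{Tao} settles the question in characteristic zero, but it fails over finite fields; see \cite{EKL}.

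Trace codes give the most familiar spectra of this kind. Let $Q=q^m$, and consider the words $\Tr_{Q/q}(f)$ with $\deg f\le D$ on a subgroup of $\F_Q^\times$ of order $n$. Weil's bound, introduced into this setting by Carlitz and Uchiyama \cite{CU}, gives linear distance for $D=o(n/\sqrt Q)$ and becomes trivial for larger degrees. For primitive length, Augot and Levy-dit-Vehel \cite{AL} and Voloch \cite{Vo} obtained bounds in parts of the remaining range. Kaufman and Lovett \cite{KL} allowed a few additional monomials of high degree and small digit sum.

We prove one criterion that covers all these situations: \emph{if the spectrum lies in $t+1$ narrow boxes, then the relative distance is at least $2^{-t}-o(1)$} (Theorem~\ref{thm:main}).

The proof rests on a statement about noncommutative rank (Theorem~\ref{thm:blowup}). For a single blow-up, the relevant theory is that of shrunk subspaces, due to Crawley-Boevey \cite{CB} and Fortin--Reutenauer \cite{FR}, together with the regularity lemma of Ivanyos--Qiao--Subrahmanyam \cite{IQS} and the concavity argument of Derksen--Makam \cite{DeMa}. Our Lemma~\ref{lem:one} adapts these ideas. Several commuting blow-ups occur in the work of Klep--Vinnikov--Vol\v{c}i\v{c} \cite{KVV}. What we need in addition is an integrality statement that is uniform in the degrees of the fields acting in the various directions. Our reduction also has some kinship with product expansion of Reed--Solomon codes (see, e.g., \cite{GJ}), although no result on that subject is used.

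Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:criterion} states the blow-up theorem and deduces the distance criterion. Section~\ref{sec:cyclic} treats cyclic codes. Section~\ref{sec:AS} treats trace codes and Artin--Schreier type equations, and shows that the constant $2^{-t}$ cannot be increased. Section~\ref{sec:conclusions} records what remains open, and Appendix~\ref{app} proves the blow-up theorem.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]$ for the set of integers between $a$ and $b$, and $[b]=[1,b]$.

\subsection{Spectra and boxes}

Let $A$ be a finite Abelian group. Let $F$ be a field that contains a primitive root of unity whose order is the exponent of $A$; in particular $|A|\ne0$ in $F$. Fix an isomorphism $a\mapsto\chi_a$ from $A$ to its group of $F$-valued characters. Every function $g:A\to F$ has a unique expansion $g=\sum_a\widehat g(a)\chi_a$, and the \emph{spectrum} of $g$ is the support of $\widehat g$. The spectrum of an Abelian code in $\F_q[A]$, where $(q,|A|)=1$, is the union of the spectra of its words. The following observation is usually attributed to Blahut \cite{Bl}.

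\begin{lemma}\label{lem:blahut}
The matrix $G=(\widehat g(a-a'))_{a,a'\in A}$ has rank $\wt(g)$.
\end{lemma}

\begin{proof}
It represents multiplication by $g$ in the basis $(\chi_a)$.
\end{proof}

\begin{definition}
An \emph{$(h,\eta)$-box} in $A$ is a set
\[
c+\varphi^{-1}\Big(\prod_{i=1}^h[-\eta n_i,\eta n_i]\Big),
\]
where $c\in A$ and $\varphi:A\to\prod_{i=1}^h\Z/n_i\Z$ is an isomorphism.
\end{definition}

Thus a $(1,\eta)$-box in $\Z/n\Z$ is an arithmetic progression with about $2\eta n$ terms and difference prime to $n$.

\subsection{Ranks in families}

Specializing the entries of a matrix cannot increase its rank. We use this constantly, together with the next two facts.

\begin{lemma}\label{lem:degree}
Let $T(z)$ be an $s\times s$ matrix of Laurent polynomials with exponents in $[-d,d]$. If $T(z)$ has rank at most $\rho$ at $n$ distinct nonzero points, then its generic rank is at most $\rho+2ds/n$.
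\end{lemma}

\begin{proof}
Let $\rho'$ be the generic rank. A nonzero minor of order $\rho'$ has at most $2ds$ nonzero roots, counted with multiplicity. It vanishes to order at least $\rho'-\rho$ at each of the $n$ points.
\end{proof}

\begin{lemma}[cf.\ Flanders \cite{Fl}]\label{lem:flanders}
Work with finite-dimensional spaces over an infinite field.
\begin{enumerate}
\item[(a)] If all members of a linear space of maps $X\to X'$ have rank at most $\rho$, then they all send one subspace of codimension at most $\rho$ into one subspace of dimension at most $\rho$.
\item[(b)] Let $S$ be a subspace of a module over a unital algebra $\mathcal R$, and suppose that $\dim (S+aS)/S\le\rho$ for all $a\in\mathcal R$. Then some submodule $Z$ satisfies $\dim (S+Z)/(S\cap Z)\le2\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_0$ be a member of maximal rank. For any member $\phi$, the inequality $\rk(\phi_0+z\phi)\le\rk\phi_0$, expanded to first order in $z$, gives $\phi(\ker\phi_0)\subseteq\im\phi_0$. This proves (a). For (b), apply (a) to the maps induced by $\mathcal R$ from $S$ to the quotient by $S$. If $S'\subseteq S$ is the subspace so obtained, take $Z=\mathcal RS'$.
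\end{proof}

\section{Distance criterion of Abelian codes}\label{sec:criterion}

Let $E_1,\dots,E_t$ be finite-dimensional commutative algebras over a field $K$, let $E=E_1\otimes_K\dots\otimes_KE_t$, and let $L:E\to E$ be $K$-linear. Given an $N_j\times B_j$ matrix $U_j$ and a $B_j\times N_j$ matrix $W_j$ over $E_j$ for each $j$, we call
\[
T(L)=(U_1\otimes\dots\otimes U_t)\circ L^{\oplus B_1\cdots B_t}\circ(W_1\otimes\dots\otimes W_t)
\]
a \emph{blow-up} of $L$ of \emph{size} $\max_j\max(N_j,B_j)$. It is a $K$-linear endomorphism of $E^{N_1\cdots N_t}$. The \emph{relative rank} of an endomorphism is its rank divided by the dimension of the space.

\begin{theorem}\label{thm:blowup}
For every $t\ge1$ and $\eps>0$ there is an integer $B$ with the following property. If $K$ is infinite, $E$ is a field, and $L$ has relative rank at least $\eps$, then some blow-up of $L$ of size at most $B$ has relative rank at least $1-\eps$.
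\end{theorem}

The point is that $B$ does not depend on the degrees $[E_j:K]$. The proof is given in Appendix~\ref{app}. We now come to the main result.

\begin{theorem}\label{thm:main}
For all $t,h\ge1$ and $\eps>0$ there is $\eta=\eta(t,h,\eps)>0$ with the following property. If the spectrum of a nonzero function $g:A\to F$ is contained in a union of $t+1$ $(h,\eta)$-boxes, then
\[
\wt(g)\ge(2^{-t}-\eps)|A|.
\]
In particular, this bounds the minimum distance of every semisimple Abelian code whose spectrum has such a cover.
\end{theorem}

\begin{remark}
Each box is removed by one commutator, and a commutator at most doubles the rank. After $t$ commutators a single box remains, and the resulting matrix can be deformed to a linear map on a field. By Theorem~\ref{thm:blowup}, this map is either negligible or has a blow-up of almost full rank. The second alternative requires $2^t\wt(g)\ge(1-o(1))|A|$.
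\end{remark}

\begin{proof}
We may assume that $\gamma=2^{-t}-\eps$ is positive and that $F$ is infinite. If the theorem fails, there is a sequence of counterexamples with $\eta\to0$. Limits along this sequence are taken with respect to a nonprincipal ultrafilter. Index the boxes by $j\in[0,t]$, with data $c_j$, $\varphi_j$ and $n_{ji}$.

\emph{Step 1: normalizing the weight.} The translates of $g$ have the same spectrum as $g$, and a general linear combination of some of them is supported on the union of their supports. Adding translates one at a time, we may arrange that
\[
\gamma/2\le\delta:=\wt(g)/|A|\le\gamma .
\]
Let $G$ be the matrix of Lemma~\ref{lem:blahut}.

\emph{Step 2: commutators.} A \emph{$j$-cut} is a subset of $A$ defined by requiring one coordinate of $\varphi_j(a)$ to lie in a cyclic interval. For $X\subseteq A$ let $\Pi_X$ be the coordinate projection onto $X$. For a $j$-cut $X$, put
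\[
\partial_XH=\Pi_XH-H\Pi_{X-c_j}.
\]
This operation multiplies the $(a,a')$ entry of $H$ by $\mathbf 1_X(a)-\mathbf 1_X(a'+c_j)$. Hence the operations $\partial_X$ commute, and each at most doubles the rank. For $I\subseteq[0,t]$ define
\[
\Delta_I=\lim\ \max_{(X_j)}\ \mathop{\mathbb E}_{b\in A^I}\ \frac1{|A|}\rk\Big(\prod_{j\in I}\partial_{X_j+b_j}\Big)G,
\]
where $X_j$ runs over the $j$-cuts. Then $\Delta_\varnothing\ge\gamma/2$.

Write $G=\sum_jG_j$, where $G_j$ comes from a function with spectrum in the $j$-th box. For a $j$-cut $X$, the matrix $\partial_XG_j$ has at most $4\eta|A|$ nonzero rows. Therefore $\Delta_{[0,t]}=0$. We obtain a contradiction once we prove that
\begin{equation}\label{eq:descent}
\Delta_{I\cup\{j\}}=0\ \Longrightarrow\ \Delta_I=0\qquad(j\notin I).
\end{equation}
Renumber the boxes so that $j=0$. Multiplying $g$ by a character translates all the centers and only permutes the columns of our matrices, so we may also assume that $c_0=0$.

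Fix cuts $X_j$ ($j\in I$) attaining the maximum in $\Delta_I$. For $b\in\{0\}\times A^{t-1}$, with coordinates indexed by $[t]$, put $G^b=(\prod_{j\in I}\partial_{X_j+b_j})G$. Translating all cuts by one element does not change ranks, so we may average over these $b$ only.

\emph{Step 3: banded approximation.} Fix an integer $\ell\ge2$ with $2h/\ell\le\eps$. Partition each $\Z/n_{0i}\Z$ into at most $\ell$ intervals of length at most $\lceil n_{0i}/\ell\rceil$. This defines at most $h\ell$ $0$-cuts, all of which we translate by an element $b_0$. The operation
\[
H\longmapsto\Pi_XH\Pi_X+(1-\Pi_X)H(1-\Pi_X)
\]
at most doubles ranks, and it changes $H$ by a matrix of the same rank as $\partial_XH$. Apply it to $G^b$ for all these cuts, and call the result $\widetilde G^b$. Telescoping gives $\rk(G^b-\widetilde G^b)\le2^{h\ell}\sum_X\rk\partial_XG^b$. Choosing the best $b_0$ for each $b$ and using $\Delta_{I\cup\{0\}}=0$, we get
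\begin{equation}\label{eq:band}
\mathbb E_b\rk(G^b-\widetilde G^b)=o(|A|).
\end{equation}
If the $(a,a')$ entry of $\widetilde G^b$ is nonzero, then $\varphi_0(a-a')$ has a unique lift $e\in\Z^h$ with $|e_i|<n_{0i}/\ell$ for all $i$. Multiply this entry by $z^e=z_1^{e_1}\cdots z_h^{e_h}$, and denote the resulting matrix by $\widetilde G^b(z)$.

\emph{Step 4: an upper bound for blow-ups.} Consider the group algebra $F[A^t]=F[A]^{\otimes t}$. Every element of $A^t$ is uniquely of the form $(a,\dots,a)-b$, with $a\in A$ and $b$ as above. Accordingly, we define endomorphisms
\[
\Gamma=\bigoplus_bG,\qquad L_0=\bigoplus_bG^b,\qquad L(z)=\bigoplus_b\widetilde G^b(z).
\]
Here $\Gamma$ is multiplication by an element of $F[A^t]$, and it has relative rank $\delta$. Let $\Pi_j$ and $\Pi_j'$ denote $\Pi_{X_j}$ and $\Pi_{X_j-c_j}$, acting on the $j$-th tensor factor. Then
\[
L_0=\sum_{S\subseteq I}(-1)^{|I\setminus S|}\Big(\prod_{j\in S}\Pi_j\Big)\,\Gamma\,\Big(\prod_{j\in I\setminus S}\Pi_j'\Big).
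\]
Consider any blow-up, over any extension of $F$. The matrices $U_j$ and $W_j$ commute with $\Gamma$ and with all operators on the other factors. The term of $T(L_0)$ indexed by $S$ is therefore, up to sign,
\[
\Big(\prod_{j\notin I}U_jW_j\prod_{j\in S}U_j\Pi_jW_j\Big)\,\Gamma^{\oplus N_1\cdots N_t}\,\Big(\prod_{j\in I\setminus S}U_j\Pi'_jW_j\Big),
\]
and it has relative rank at most $\delta$. By \eqref{eq:band}, every blow-up of $L(1)$ of bounded size has relative rank at most $2^t\gamma+o(1)$.

Suppose that $\zeta_i^{n_{0i}}=1$ for all $i$. Then $e\mapsto\zeta^e$ defines a character of $A$, and $L(\zeta)$ is the conjugate of $L(1)$ by the corresponding automorphism of the first factor $F[A]$. So the same bound holds for $L(\zeta)$. Now take $U_j,W_j$ generic and apply Lemma~\ref{lem:degree} to $z_1,\dots,z_h$ in turn. We find that, for any $z$, every blow-up of $L(z)$ of bounded size has relative rank at most
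\begin{equation}\label{eq:upper}
2^t\gamma+2h/\ell+o(1)\le1-\eps+o(1).
\end{equation}

\emph{Step 5: descent to a field.} Take indeterminates $y_{ji}$ for $j\in[t]$ and $i\in[h]$, and put
\[
K=F\big(y_{ji}^{n_{ji}}:j,i\big),\qquad E_j=K(y_{j1},\dots,y_{jh}).
\]
Then $E=F(y_{ji}:j,i)$ is a field of degree $|A|^t$ over $K$. The maps $\varphi_j^{-1}$ give a surjection $v\mapsto\bar v$ from $\Z^{th}$ to $A^t$. Choose a homomorphism $\iota:\Z^h\to\Z^{th}$ lifting $e\mapsto(\varphi_0^{-1}e,\dots,\varphi_0^{-1}e)$. Define a $K$-linear map $L:E\to E$ by
\[
L(y^v)=\sum_{|e_i|<n_{0i}/\ell}\widetilde G^b(a+\varphi_0^{-1}e,a)\,y^{v+\iota e},\qquad\text{where }\bar v=(a,\dots,a)-b.
\]
Extend scalars to a second copy $K'=F(x_{ji}:j,i)$ of $E$. The map $y^v\mapsto x^v\bar v$ identifies $E\otimes_KK'$ with $K'[A^t]$, factor by factor. It carries $L$ to $L(z)$, where $z^e=x^{\iota e}$. Thus \eqref{eq:upper} holds for the blow-ups of $L$ of bounded size, and Theorem~\ref{thm:blowup} forces the relative rank of $L$ to be $o(1)$. Specializing $x=1$, we get the same for $L(1)$, and then for $L_0$ by \eqref{eq:band}. This says that $\Delta_I=0$, and \eqref{eq:descent} is proved.
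\end{proof}

\section{Application to cyclic codes}\label{sec:cyclic}

For $h=1$, the criterion bounds the number of roots of a polynomial made of a few dense blocks. It applies to prime fields as well as to fields of small characteristic.

\begin{corollary}\label{cor:roots}
Let $\eta=\eta(t,1,\eps)$, let $H$ be a multiplicative subgroup of order $n$ in a field $F$, and let
\[
g(x)=\sum_{j=0}^tx^{c_j}f_j(x^{d_j}),\qquad f_j\in F[x],\quad \deg f_j\le\eta n,\quad (d_j,n)=1 .
\]
Then $g$ either vanishes on all of $H$ or has at most $(1-2^{-t}+\eps)n$ roots in $H$.
\end{corollary}

\begin{proof}
The spectrum of $g$ on $H$ lies in the boxes $c_j+d_j[-\eta n,\eta n]$.
\end{proof}

For prime length, the progressions need not be given in advance. We use the following consequence of the rectification theorem of Green and Ruzsa \cite{GR}. For all $\Lambda\ge1$ and $\eta>0$ there is $\alpha>0$ such that, if $n$ is prime and $S\subseteq\Z/n\Z$ satisfies $|S|\le\alpha n$ and $|S+S|\le\Lambda|S|$, then $S$ lies in a $(1,\eta)$-box. Together with Theorem~\ref{thm:main}, this gives the following uncertainty principle.

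\begin{corollary}
For all $t$, $\Lambda$ and $\eps$ there is $\alpha>0$ with the following property. Let $n$ be a prime, and let $C$ be a nonzero cyclic code of length $n$ over a field of characteristic different from $n$. If the spectrum of $C$ is covered by sets $S_0,\dots,S_t$ with $|S_j|\le\alpha n$ and $|S_j+S_j|\le\Lambda|S_j|$, then $C$ has minimum distance at least $(2^{-t}-\eps)n$.
\end{corollary}

\section{Application to Artin--Schreier type equations}\label{sec:AS}

Let $q=p^e$ and $Q=q^m=p^M$. None of the constants below depends on $p$, $q$ or $m$.

\begin{theorem}\label{thm:trace}
Let $\eta=\eta(t,h,\eps)$, and let $H\subseteq\F_Q^\times$ be a subgroup of order $n$. Suppose that $f\in\F_Q[x_1,\dots,x_h]$ has degree at most $\eta\,nQ^{-1/(t+1)}$ in each variable. Then $\Tr_{Q/q}(f)$ either vanishes on $H^h$ or is nonzero at no fewer than $(2^{-t}-\eps)n^h$ points of $H^h$.
\end{theorem}

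\begin{proof}
The spectrum consists of vectors $p^iv\in(\Z/n\Z)^h$, where $0\le i<M$ and $v$ is an exponent of $f$. Put $i_j=\lceil jM/(t+1)\rceil$ for $j\in[0,t]$. Each $i$ satisfies $0\le i-i_j<M/(t+1)$ for some $j$, and then $p^iv\in p^{i_j}[0,\eta n]^h$. Since $(p,n)=1$, each of these $t+1$ sets lies in an $(h,\eta)$-box.
\end{proof}

\begin{corollary}\label{cor:AS}
For all $t,h,\eps$ there is $\eta'>0$ such that the following holds. If $f\in\F_Q[x_1,\dots,x_h]$ has degree at most $\eta'Q^{t/(t+1)}$ in each variable, then the number of solutions of $f=y^q-y$ in $\F_Q^{h+1}$ is either $qQ^h$ or at most $(1-2^{-t}+\eps)\,qQ^h$.
\end{corollary}

\begin{proof}
This number is $q$ times the number of zeros of $\Tr_{Q/q}(f)$. Constant $f$ being trivial, we may assume $Q\ge1/\eta'$. If the trace is not identically zero, a translation of the variables makes it nonzero at $(1,\dots,1)$. Apply Theorem~\ref{thm:trace} with $H=\F_Q^\times$ and $\eps/2$, and take $\eta'$ so small that the hypothesis holds and $(1-1/Q)^h\ge1-\eps/2$.
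\end{proof}

Products of linear forms show that the constant is optimal.

\begin{proposition}\label{prop:sharp}
Let $q$ be even and $t<M$. There is $f\in\F_Q[x]$ of degree less than $qQ^{1-1/t}$ such that $\Tr_{Q/q}(f)$ has weight $2^{-t}Q$. Consequently, $2^{-t}$ cannot be replaced by a larger constant in Theorem~\ref{thm:main}, Corollary~\ref{cor:roots}, Theorem~\ref{thm:trace} or Corollary~\ref{cor:AS}.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_t\in\F_Q$ be linearly independent over $\F_2$. The function $g=\prod_i\Tr_{Q/2}(a_ix)$ has weight $2^{-t}Q$. Each of its exponents has at most $t$ nonzero binary digits, so it has a cyclic shift smaller than $2Q^{1-1/t}$. Collecting terms by cyclotomic cosets gives $g=\Tr_{Q/2}(f_0)$ with $\deg f_0<2Q^{1-1/t}$. Take $f=\sum_{i<e}f_0^{2^i}$. For fixed $q$, its degree is $o(Q^{t/(t+1)})$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

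The divisibility results in \cite{DM,HDH} come from writing a weight as a sum of Gauss sums. We have instead written it as a rank, which can be estimated without any cancellation in character sums. This is why the criterion is independent of the field and of the relative position of the boxes, and why it continues past the square-root range.

The method has three limitations. The proof uses compactness and gives no explicit $\eta$. It keeps weights away from zero but does not prove equidistribution of the symbols of a codeword. Finally, the examples attaining $2^{-t}$ have characteristic two. For trace codes in odd characteristic $p$ we expect the best constant to be the relative distance of the Reed--Muller code of order $t$ over $\F_p$, and we have not proved this.

\begin{appendices}
\section{Proof of Theorem~\ref{thm:blowup}}\label{app}

We show that the relative dimension of the kernel of a large generic blow-up is asymptotically an integer. For one direction $j$ at a time, Euler's identity expresses this dimension through derivatives with respect to the numbers of rows and columns. The derivatives are dimensions of spaces on which $E_j$ almost acts. After $t$ steps all the fields act, and integrality follows.

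\subsection{Almost actions}

All limits are taken along a nonprincipal ultrafilter on $\mathbb N$; an iterated limit is a limit along the product ultrafilter. For a family $X$ of finite-dimensional spaces and a given normalizing factor, let $|X|$ be the limit of $\dim X$ divided by that factor. We call $X$ \emph{negligible} if $|X|=0$, and ``almost'' means ``modulo negligible spaces''. Negligible families form a Serre subcategory, so the usual diagram lemmas hold modulo them. A linear relation that is almost equal to a graph is treated as a map. The \emph{defect} of a map is $|\ker|+|\coker|$. When a statement involves an element $s$ of a field or an algebra, its error is required to be negligible after taking the maximum over $s$.

We use the standard diagonal argument in the following form. If countably many quantities have a limit for each fixed value of an integer parameter, then the parameter can tend to infinity \emph{slowly}, so that each quantity differs by $o(1)$ from its limit at the current value of the parameter.

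Let $\Omega$ be an infinite field and $E/\Omega$ a finite extension. An \emph{almost action} of $E$ on an $\Omega$-space $X$ is a family of maps $\rho(s)$, $s\in E^\times$, almost equal to $\alpha s\beta$. Here $X'$ is an $E$-space, and $\alpha:X'\to X$ and $\beta:X\to X'$ are almost inverse $\Omega$-linear maps. By Lemma~\ref{lem:flanders}(b), almost actions pass to almost invariant subspaces and to the quotients by them. Hence they pass to kernels and cokernels of almost equivariant maps. Upper bounds on ranks are closed conditions, so it always suffices to consider a Zariski dense set of elements $s$.

\begin{lemma}\label{lem:commute}
Suppose that $E_1\otimes_\Omega\dots\otimes_\Omega E_t$ is a field, and that $X$ carries almost actions of $E_1,\dots,E_t$ that almost commute in pairs. Then $\dim X$ differs negligibly from a multiple of $\prod_j[E_j:\Omega]$.
\end{lemma}

\begin{proof}
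We may assume that $X$ is an $E_1$-space. It suffices to show, for each $j\ge2$, that the almost action $\alpha s\beta$ of $E_j$ can be realized by an $E_1\otimes E_j$-space and $E_1$-linear maps. We can then replace $\Omega$ by $E_1$ and use induction on $t$.

Let $s$ be the generic element of $E_j$. The graph of $\alpha s\beta$ is almost $E_1$-invariant. By Lemma~\ref{lem:flanders}(b), $\alpha s\beta$ is almost equal to an $E_1$-linear map that depends rationally on $s$. A directional derivative of a family of matrices of rank at most $\rho$ has rank at most $2\rho$. Differentiating at a point of regularity therefore gives an $\Omega$-linear map $\phi:E_j\to\End_{E_1}(X)$ such that $\phi(s)-\alpha s\beta$ has negligible rank for all $s$.

For $\Omega$-subspaces $P,V\subseteq X$, let $Z(P,V)$ be the image of
\[
\Theta:E_j\otimes P\to\Hom_\Omega(E_j,X/V),\qquad\Theta(s\otimes x)(s')=\phi(s's)x+V.
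\]
Put $c(P,V)=\dim Z(P,V)+2\codim P+2\dim V$. By Lemma~\ref{lem:flanders}(a), there is a pair with $\codim P$ and $\dim V$ negligible for which $\phi(s)=\alpha s\beta$ as maps $P\to X/V$. For that pair $\Theta$ factors through $X'$. Hence $\min c\le\dim X$ up to a negligible amount. Since $\phi(1)$ is almost the identity, every pair satisfies $\dim Z(P,V)\ge\dim X-\codim P-\dim V$ up to a negligible amount. It follows that for a minimizing pair, $\codim P$, $\dim V$ and $\dim Z(P,V)-\dim X$ are all negligible.

The function $c$ is submodular on the lattice of pairs, so there is a unique smallest minimizing pair. This pair is stable under $E_1^\times$, and thus consists of $E_1$-subspaces. Therefore $Z(P,V)$ is an $E_1\otimes E_j$-space. The map $x\mapsto\Theta(1\otimes x)$ and evaluation at $1$ are $E_1$-linear maps $P\to Z(P,V)\to X/V$, and inserting multiplication by $s$ between them gives $\phi(s)$. Choosing $E_1$-complements of $P$ and $V$ finishes the proof.
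\end{proof}

\subsection{One direction}

Consider a family of finite extensions $E/\Omega$, with $\Omega$ infinite, and of $\Omega$-linear maps $L:Y\to Y'$ between $E$-spaces of $\Omega$-dimension $O(u)$. Write $Y(C)=Y\otimes_EC$. For a \emph{shape} $(\sigma,\tau)$ of positive rationals, put $C=E^{\sigma N}$ and $R=E^{\tau N}$. Let $W:C\to E^B$ and $U:E^B\to R$ be generic. We call
\[
T=U\circ L^{\oplus B}\circ W:Y(C)\to Y'(R)
\]
the \emph{pencil} of $L$. Take $N=\mu!$ and $B=\mu N$, normalize by $uN$, and pass to the limit first in the family and then in $\mu$. Put $\kappa(\sigma,\tau)=|\ker T|$. Subspaces of $Y$ and $Y'$ themselves are normalized by $u$.

\begin{lemma}\label{lem:one}
\begin{enumerate}
\item[(a)] The function $\kappa$ is convex and homogeneous of degree one.
\item[(b)] Let $r>0$ be rational, let $x$ be either one-sided derivative of $\kappa(\cdot,1)$ at $r$, and put $y=rx-\kappa(r,1)$. There are $E$-subspaces $Y_1\subseteq Y$ and $Y_1'\subseteq Y'$ with $|Y_1|=x$ and $|Y_1'|=y$ such that $LY_1$ is almost contained in $Y_1'$. The induced map $Y_1(C)\to Y_1'(R)$ is almost surjective if $\sigma/\tau\ge r$, and $(Y/Y_1)(C)\to(Y'/Y_1')(R)$ is almost injective if $\sigma/\tau\le r$.
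\end{enumerate}
\end{lemma}

\begin{proof}
(a) Specialize $U$ and $W$ to block diagonal matrices. This shows that the normalized kernel dimension does not increase when $(N,B)$ is replaced by $(N',B')$ with $N\mid N'$ and $B'/N'\ge B/N$. So $\kappa$ is the infimum over all $(N,B)$, and is therefore homogeneous. The same specialization shows that it is subadditive.

(b) First let $(x,-y)$ be the gradient of $\kappa$ at a point of differentiability $(r_1,1)$. Given $\epsilon>0$, choose a small rational $\theta$, a rational $r'$ near $r_1$, and a large $\mu$. We arrange that the difference quotients of the normalized kernel dimension at $(r',1)$, with steps $\pm\theta$, are within $\epsilon$ of $x$ and $-y$. Take $U,W$ of shape $(r',1)$ in general position.

Let $Y_1$ be the smallest $E$-subspace with $\ker T\subseteq Y_1(C)$. Since $T$ has maximal rank as $W$ varies, the proof of Lemma~\ref{lem:flanders}(a) gives $UL^{\oplus B}W'(\ker T)\subseteq\im T$ for all $W'$. The spaces $W'(\ker T)$ span $Y_1^B$, so
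\begin{equation}\label{eq:hull}
U\big((LY_1)^B\big)\subseteq\im T .
\end{equation}
Thus adding $\theta N$ columns increases the kernel dimension by at least $\theta N\dim Y_1$. Deleting $\theta N$ columns decreases it by at most that amount. Hence $\dim Y_1=(x+O(\epsilon))u$.

Let $U^{(1)},\dots,U^{(B)}\in R=E^N$ be the columns of $U$, and put $Z_a=\sum_{b\le a}LY_1\otimes U^{(b)}$. For one of $a=N,2N,4N,\dots$ with $2a\le B$, we have $\dim Z_{2a}-\dim Z_a=O(uN/\log\mu)$. We may assume that this is at most $\epsilon\theta uN$. For $\psi\in\End_E(R)$, the space $Z_a+\psi Z_a$ is obtained from $Z_{2a}$ by specializing the columns, so its dimension is no larger. By Lemma~\ref{lem:flanders}(b), $Z_a$ agrees up to dimension $2\epsilon\theta uN$ with $Y_1'(R)$ for some $E$-subspace $Y_1'$.

The first $N$ columns form a basis of $R$, so the map $Y_1\to Y'/Y_1'$ has rank $O(\epsilon u)$. By \eqref{eq:hull}, deleting $\theta N$ rows lowers the rank of $T$ by at least $\theta N\dim Y_1'-2\epsilon\theta uN$. Hence $\dim Y_1'\le(y+O(\epsilon))u$.

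Now let $\epsilon\to0$, and let $r_1$ tend to $r$ from the required side, both slowly. With $x,y$ as in the statement, we get $|Y_1|=x$ and $|Y_1'|\le y$, and $LY_1$ is almost contained in $Y_1'$. At shape $(r,1)$,
\[
rx-y=|\ker T|\ge|\ker(Y_1(C)\to Y_1'(R))|\ge rx-|Y_1'|\ge rx-y.
\]
So equality holds throughout. This gives $|Y_1'|=y$ and the surjectivity at ratio $r$, and the snake lemma then gives the injectivity. The argument applies to every shape of ratio $r$. Adding columns preserves surjectivity, and deleting columns preserves injectivity.
\end{proof}

\subsection{Admissible functors}

Suppose that Theorem~\ref{thm:blowup} fails for some $t$ and $\eps$. For each $n$, choose data $K,E_j,L$ that violate its conclusion with $B=n$. A purely transcendental extension of $K$ preserves this. We may therefore assume that $K=K_0(\xi_1,\dots,\xi_t)$, where $K_0$ is uncountable and the $E_j$ are defined over $K_0$. Then the tensor product of the fields $E_j(\xi_j^{1/d_j})$ is a field for all $d_1,\dots,d_t$.

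For each $j$ and each level $\mu_j$, put $N_j=\mu_j!$ and $B_j=\mu_jN_j$. Take generic matrices $U_j$ and $W_j$ over $E_j$, where $U_j$ has $B_j$ columns and infinitely many rows, and $W_j$ has $B_j$ rows and infinitely many columns. Let $\Omega$ be the field generated over $K$ by the coordinates of all their entries. We extend scalars to $\Omega$ without changing notation. The first $2N_j$ rows of $U_j$ and columns of $W_j$ are called \emph{main}, and the others \emph{auxiliary}.

A \emph{frame} in direction $j$ is a pair $M_j=(C_j,D_j)$ of $E_j$-subspaces of $E_j^{2N_j}$, defined over $K$. Put $R_j=E_j^{2N_j}/D_j$. The main entries give maps $C_j\to E_j^{B_j}\to R_j$. The \emph{shape} of the frame is $(\dim_{E_j}C_j,\dim_{E_j}R_j)/N_j$; we use rational shapes in $(0,2)^2$. Frames form a lattice under inclusion.

Fix a \emph{stage} $j\in[t+1]$, and put $E_{\ge j}=E_j\otimes\dots\otimes E_t$. An $\Omega$-linear map $Y\to Y'$ of $E_{\ge j}$-spaces has a pencil $T:Y(C)\to Y'(R)$ for every tuple of frames $M=(M_j,\dots,M_t)$, where $C=\bigotimes C_l$ and $R=\bigotimes R_l$. A \emph{definable subspace} of $Y_0(C)$ is one of the form $\pi(\ker T)$, with $\pi:Y\to Y_0$ linear over $E_{\ge j}$. Definable subspaces increase with $M$. They are closed under sums and intersections, and under images and preimages by $E_{\ge j}$-linear maps. A \emph{definable functor} is a quotient $\Psi=S/S'$ of definable subspaces. It has \emph{transition maps} $\Psi(M)\to\Psi(M')$ for $M\le M'$. Once $\mu_j$ is fixed, any finite construction of this kind that uses given frames and auxiliary entries in direction $j$ is definable at stage $j+1$.

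The data defining a functor may depend on $n$ and on a further index $\nu$. They may not depend on $\mu_l$ or on the generic entries in directions $l\ge j$. Changing bases in these directions induces automorphisms of $\Omega$, so equivalent configurations of frames give equal dimensions. A functor comes with a number $u=u(\nu,n)$. For each $\nu$, the spaces $Y,Y',Y_0$ defining it must have dimension $O(u[E_{\ge j}:K])$. We put
\[
|X|_\nu=\lim_{\mu_j}\cdots\lim_{\mu_t}\lim_n\frac{\dim X}{u\,[E_{\ge j}:K]\,N_j\cdots N_t},\qquad|X|=\lim_\nu|X|_\nu,
\]
with the shapes held fixed. For $l\in[j,t+1]$, write $\Lim_l=\lim_{a_l}\cdots\lim_{a_t}$, where the shape in each direction $i\ge l$ is $(1+1/a_i,1)$ and the other shapes are fixed. In particular, $\Lim_{t+1}$ takes no limit.

\begin{definition}
A definable functor $\Psi$ at stage $j$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
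\item[(A1)] We have $u=\prod_{i<j}[E_i':K]$, where $E_i'=E_i(\xi_i^{1/d_i})$ and $d_i=d_i(\nu)$. For $i<j$ and $s\in(E_i')^\times$ there are definable subfunctors $\rho_i(s)\subseteq\Psi\oplus\Psi$, with defining spaces bounded independently of $s$. At all shapes they form almost actions of the $E_i'$ that almost commute.
\item[(A2)] For every $l\in[j,t+1]$ and all fixed shapes in the directions before $l$, the number $\Lim_l|\Psi|$ is finite. If $l\le t$, the defect of the transition map in direction $l$ from shape $(1+1/a',1)$ to shape $(1+1/a,1)$ vanishes under $\lim_a\lim_{a'}\Lim_{l+1}$.
\end{enumerate}
We then put $\val\Psi=\Lim_j|\Psi|$.
\end{definition}

Condition (A2) passes to definable subfunctors: the kernels of the transition maps only decrease, and their sources and targets have the same limiting dimension. Dually, it passes to quotients.

\begin{proposition}\label{prop:integer}
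If $\Psi$ is admissible, then $\val\Psi$ is an integer.
\end{proposition}

\begin{proof}
We use descending induction on the stage. Stage $t+1$ is Lemma~\ref{lem:commute}. Let $j\le t$. From now on $M=(C,D)$ denotes a frame in direction $j$, $N=N_j$, and the frames in later directions are suppressed.

\emph{Step 1: a window of shapes.} Fix $\epsilon>0$. By (A2) there are integers $a\ge2$, $a''\ge2a$ and $a'\ge2a''$ such that, with
\[
r^-=1+1/a',\qquad r^0=1+1/a'',\qquad r^+=1+1/a,
\]
the following holds after applying $\Lim_{j+1}$. At shapes $(r^0,1)$ and $(r^+,1)$, the number $|\Psi|$ is within $\epsilon$ of $\val\Psi$. The transition from $(r^-,1)$ to $(r^+,1)$ has defect at most $\epsilon$. The \emph{window} consists of the shapes with $r^-\le\sigma/\tau\le r^+$.

\emph{Step 2: two exact functors.} Write $\Psi=S/S'$, where $S=\pi(\ker T)$ and $S'=\widetilde\pi(\ker\widetilde T)$ for pencils $T:Y(C)\to Y'(R)$ and $\widetilde T:\widetilde Y(C)\to\widetilde Y'(R)$. In this step we fix $\nu$ and the later shapes, and absorb the later frames into the coefficient spaces. Then Lemma~\ref{lem:one} applies, to families indexed by $(\mu_{j+1},\dots,\mu_t,n)$.

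Apply it to $T$, with the right derivative at $r^-$, to obtain $Y_1$ and $Y_1'$. Apply it to the restriction of $\widetilde T$ to $\ker\widetilde\pi$, with the left derivative at $r^+$, to obtain $Y_2\subseteq\ker\widetilde\pi$ and $Y_2'\subseteq\widetilde Y'$. Put
\begin{align*}
\mathcal A(M)&=\ker\big(Y_1(C)\to Y_1'(R)\big),\\
\mathcal B(M)&=\coker\big((\widetilde Y/Y_2)(C)\to Y_0(C)\oplus(\widetilde Y'/Y_2')(R)\big).
\end{align*}
In the window, the first displayed map is almost surjective and the second is almost injective. The snake lemma gives two properties, valid in the window modulo negligible spaces.
\begin{enumerate}
\item[(i)] For $\mathcal F=\mathcal A$ and for $\mathcal F=\mathcal B$, the sequence
\begin{equation}\label{eq:MV}
0\to\mathcal F(M\wedge M')\to\mathcal F(M)\oplus\mathcal F(M')\to\mathcal F(M\vee M')\to0
\end{equation}
is exact, because it is exact for $M\mapsto C$ and for $M\mapsto R$.
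\item[(ii)] Let $M+\Delta$ be obtained by adding a direct summand $\Delta$ either to $C$ or to $D$. The cokernel of $\mathcal A(M)\to\mathcal A(M+\Delta)$ and the kernel of $\mathcal B(M)\to\mathcal B(M+\Delta)$ have the form $Z\otimes_{E_j}\Delta$, naturally in $\Delta$. For $\mathcal A$, the space $Z$ is $Y_1$ or $Y_1'$, respectively. For $\mathcal B$, it is $(\ker\widetilde\pi)/Y_2$ or $\widetilde Y'/Y_2'$.
\end{enumerate}
There are natural maps $\mathcal A\to\Psi\to\mathcal B$. The image of the first and the kernel of the second are
\begin{equation}\label{eq:inout}
\Psi^{\rm in}=\frac{\pi(\ker T\cap Y_1(C))+S'}{S'},\qquad
\Psi^{\rm out}=\frac{S\cap\widetilde\pi\big(\widetilde T^{-1}Y_2'(R)\big)}{S'}.
\end{equation}
At ratio $r^-$, the space $\ker T$ almost lies in $Y_1(C)$, so $\Psi^{\rm in}$ is almost all of $\Psi$. At ratio $r^+$, the space $Y_2'(R)$ is almost $\widetilde T(Y_2(C))$, so $\Psi^{\rm out}$ is negligible.

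\emph{Step 3: a definable and invariant subquotient.} The spaces $Y_1$ and $Y_2'$ need not be functorial in the later frames, so we replace them by definable approximations.

Let $\lambda$ be an integer. Take $\lambda r^-N$ auxiliary columns and $\lambda N$ auxiliary rows. Let $\beta(C)$ consist of those $v\in Y(C)$ that can be completed on these columns to a vector on which $T$ vanishes in these rows. By the surjectivity in Lemma~\ref{lem:one}, $\beta(C)$ almost contains $Y_1(C)$. Moreover,
\[
|\beta(C)|_\nu=\kappa(\lambda r^-+\sigma,\lambda)-\kappa(\lambda r^-,\lambda)\longrightarrow\sigma|Y_1|\qquad(\lambda\to\infty),
\]
where $\kappa$ belongs to $T$.

Next take $\lambda r^+N$ auxiliary columns and $\lambda N$ auxiliary rows, and form the kernel of the restriction of $\widetilde T$ to $\ker\widetilde\pi$ on these. Let $\gamma(R)\subseteq\widetilde Y'(R)$ be the image of this kernel in the rows of $R$. By the injectivity in Lemma~\ref{lem:one}, $\gamma(R)$ almost lies in $Y_2'(R)$. If $\widetilde\kappa$ belongs to the restricted pencil, then
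\[
|\gamma(R)|_\nu=\widetilde\kappa(\lambda r^+,\lambda)-\widetilde\kappa(\lambda r^+,\lambda+\tau)\longrightarrow\tau|Y_2'|.
\]
Choose $\lambda=\lambda(\nu)$ so that both errors are at most $1/\nu$ for the first $\nu$ tuples of rational shapes. Use $\beta(C)$ and $\gamma(R)$ in \eqref{eq:inout}. This changes $\Psi^{\rm in}$ and $\Psi^{\rm out}$ negligibly and makes them subfunctors in all directions.

For $s\in\mathcal G=\prod_{i<j}(E_i')^\times$, let $\rho(s)$ be the composite of the relations in (A1). Put
\[
\Psi_1^{(k)}=\sum_{i\le k}\rho(s_i)\Psi^{\rm in},\qquad\Psi_2^{(k)}=\bigcap_{i\le k}\rho(s_i)^{-1}\Psi^{\rm out}.
\]
Each $\rho(s)$ is almost equal to a map that is polynomial in $s$. As $K$ is uncountable, for each $(\nu,n)$ we can choose $s_1,s_2,\ldots\in\mathcal G$ in general position for all $k$, levels and shapes at once. Up to negligible amounts, they then maximize the dimension of the sum and minimize that of the intersection. Comparing with the $2k$ elements $s_i,ss_i$, we obtain, uniformly in $s$,
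\[
|\Psi_1^{(k)}+\rho(s)\Psi_1^{(k)}|\le|\Psi_1^{(2k)}|,\qquad|\Psi_2^{(k)}\cap\rho(s)^{-1}\Psi_2^{(k)}|\ge|\Psi_2^{(2k)}|.
\]
At each tuple of shapes, $|\Psi_1^{(k)}|$ and $|\Psi_2^{(k)}|$ are monotone and bounded in $k$. Let $k=k(\nu)$ tend to infinity slowly, so that in particular $k$ times any of the preceding errors is still negligible. We get almost invariant subfunctors $\Psi_1$ and $\Psi_2$. The subquotient
\[
\Psi^\flat=(\Psi_1+\Psi_2)/\Psi_2
\]
inherits the almost actions. It also inherits (A2) for all $l>j$.

Put $\omega(\sigma,\tau)=|\Psi^\flat|$ and $w(r)=\omega(r,1)$; these also depend on the later shapes. They have three properties.

First, $\omega$ is homogeneous of degree one. Indeed, if we return from $\beta,\gamma$ to $Y_1,Y_2'$, then for each $\nu$ the dimension $|\Psi^\flat|_\nu$ becomes an integer combination of kernel dimensions of pencils in direction $j$, and Lemma~\ref{lem:one}(a) applies.

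Second, $w$ is concave on $[r^-,r^+]$. Indeed, $\Psi^\flat$ is almost a quotient of $\mathcal A^{\oplus k}$ and almost a subfunctor of $\mathcal B^{\oplus k}$. By (i), the complex \eqref{eq:MV} for $\Psi^\flat$ has homology only in the middle. The size of that homology is the corresponding second difference of $-\omega$, which is therefore nonnegative. We extend $w$ by continuity to the real points of $(r^-,r^+)$.

Third, the transition map of $\Psi$ from $(r^-,1)$ to $(r^+,1)$ almost factors through $\Psi^\flat$ at every shape $(r,1)$ between them. Hence the concave function $\bar w=\Lim_{j+1}w$ satisfies
\[
\bar w\ge\val\Psi-2\epsilon\ \text{ on }[r^-,r^+],\qquad\bar w(r^0)\le\val\Psi+\epsilon .
\]
Both $r^0-r^-$ and $r^+-r^0$ are at least $(r^0-1)/2$. So the one-sided derivatives of $\bar w$ at $r^0$ have absolute value at most $6\epsilon/(r^0-1)$. There are only countably many functions $\Lim_lw$, for $l>j$ and rational shapes in the directions between $j$ and $l$. Choose a real $r_*$ at which all of them are differentiable, so close to $r^0$ that
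\begin{equation}\label{eq:close}
\big|\bar w(r_*)-(r_*-1)\bar w'(r_*)-\val\Psi\big|\le9\epsilon .
\end{equation}

\emph{Step 4: differentiation.} Let $M$ have shape $(r,1)$, and let $\Delta$ have $E_j$-dimension $\theta N$. Let $X(M,\Delta)$ be the kernel or the cokernel of $\Psi^\flat(M)\to\Psi^\flat(M+\Delta)$, where $\Delta$ is added either to $C$ or to $D$. This gives four functors of the later frames.

For a closed interval $J\subset(r^-,r^+)$, let $\osc_J$ be the oscillation of the slope of $w$ on $J$. The partial derivatives of $\omega$ are $w'$ and $w-rw'$, and they vary by at most $2\osc_J$ there. Suppose that all ratios involved lie in $J$. The description of the homology of \eqref{eq:MV} for $\Psi^\flat$ gives the following estimates, the second by induction on the number of summands.
\begin{enumerate}
\item[(iii)] If $M\le M'$ and $\Delta$ can also be added to $M'$ as a direct summand, then $X(M,\Delta)\to X(M',\Delta)$ has defect at most $2\theta\osc_J$.
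\item[(iv)] If $\Delta=\bigoplus_i\Delta^{(i)}$, then $\bigoplus_iX(M,\Delta^{(i)})\to X(M,\Delta)$ has defect at most $2\theta\osc_J$.
\end{enumerate}
Now let $r=r(\nu)\to r_*$ through rationals, and let $\theta=\theta(\nu)\to0$ through reciprocals of factorials, both slowly. Then fix $\mu_j=\mu_j(\nu)$ so that the dimensions and errors considered below, divided by $\theta$, differ by $o(1)$ from their limits in $\mu_j$. Put $d_j=\theta N$ and $E_j'=E_j(\xi_j^{1/d_j})$, and replace $u$ by $u[E_j':K]$. This divides all normalized dimensions by $\theta$. Each $X=X(M,\Delta)$ is now a definable functor at stage $j+1$. We claim that it is admissible.

\emph{Condition (A1).} The transition maps of $\Psi^\flat$ are almost equivariant, so $X$ inherits the old almost actions. Their errors remain negligible because $\theta$ tends to zero slowly.

To construct the new action, identify $\Delta$ with $E_j'$, and add two copies $\Delta\oplus\Delta$ to $M$. Put $\Delta_s=\{(v,sv):v\in\Delta\}$ for $s\in E_j'$, and $\Delta_\infty=0\oplus\Delta$. Any two distinct ones among these subspaces are complementary. Since $w$ is differentiable at $r_*$, estimate (iv) shows that
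\[
X(M,\Delta_s)\oplus X(M,\Delta_{s'})\to X(M,\Delta\oplus\Delta)\qquad(s\ne s')
\]
is almost an isomorphism in the new normalization. For $s\ne0,\infty$, the image of $X(M,\Delta_s)$ is therefore almost the graph of an isomorphism $\psi_s:X(M,\Delta_0)\to X(M,\Delta_\infty)$. As in the classical coordinatization of a projective geometry, put $\rho_j(s)=\psi_1^{-1}\psi_s$. This relation is definable, and by naturality it almost commutes with the old actions.

The same construction applied to $Z\otimes_{E_j}\Delta$ gives multiplication by $s$. By (ii), $X$ is, naturally in $\Delta$, almost a quotient of such a space if it is a cokernel, and almost a subspace of one if it is a kernel. Lemma~\ref{lem:flanders}(b) now shows that $\rho_j$ is an almost action of $E_j'$.

\emph{Condition (A2).} Fix $l>j$ and the shapes in the directions between $j$ and $l$. Choose a small rational $\theta_0$ and a rational $r'$ with $r'<r_*<r'+\theta_0$, and put $J=[r',r'+4\theta_0]$. Since $\Lim_lw$ is differentiable at $r_*$, the number $\Lim_l\osc_J$ tends to zero with $\theta_0$.

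Let $M'\le M$ have shape $(r',1)$, and let $\Delta'$ have dimension $\theta_0N$. Split $\Delta'$ into $\theta_0/\theta$ summands of dimension $\theta N$. All of them give equivalent configurations. By (iii) and (iv), the dimension of $X$ in the new normalization is at most $|X(M',\Delta')|/\theta_0+O(\osc_J)$, where $|X(M',\Delta')|$ is taken in the old normalization. This proves finiteness.

In the same way, the defect of a transition map of $X$ in direction $l$ is at most $\theta_0^{-1}$ times the corresponding defect for $X(M',\Delta')$, plus $O(\osc_J)$ at each of its two ends. The former is bounded by a constant times the sum of the defects for $\Psi^\flat(M')$ and $\Psi^\flat(M'+\Delta')$. It therefore vanishes in the limit, by (A2) for $\Psi^\flat$. Letting $\theta_0\to0$ proves the claim.

\emph{Step 5: Euler's identity.} By the induction hypothesis, the four functors $X$ have integer values. Subtract the value of the kernel from that of the cokernel. The result is $\bar w'(r_*)$ when $\Delta$ is added to $C$, and $r_*\bar w'(r_*)-\bar w(r_*)$ when $\Delta$ is added to $D$. Here we use that derivatives of concave functions converge wherever the limit function is differentiable. The difference of these two integers is $\bar w(r_*)-(r_*-1)\bar w'(r_*)$. By \eqref{eq:close}, $\val\Psi$ is within $9\epsilon$ of an integer. Since $\epsilon$ was arbitrary, it is an integer.
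\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
For the counterexamples chosen above, let $\Psi=\ker T(L)$ at stage $1$, with $u=1$ and no dependence on $\nu$. Condition (A1) is empty. Condition (A2) holds because $\Psi$ is a subfunctor of $M\mapsto\bigotimes_lC_l$. So $\val\Psi$ is an integer by Proposition~\ref{prop:integer}.

The number $|\Psi|$ is a Lipschitz function of the shapes, so $\val\Psi$ is its value when all shapes are $(1,1)$. By the choice of the counterexamples, this value is at least $\eps$. On the other hand, a generic blow-up specializes to $L^{\oplus N_1\cdots N_t}$, so the value is at most $1-\eps$. This contradiction proves the theorem.
\end{proof}

\end{appendices}

\begin{thebibliography}{99}

\bibitem{AL} D. Augot and F. Levy-dit-Vehel, Bounds on the minimum distance of the duals of BCH codes, \emph{IEEE Trans. Inform. Theory} 42 (1996).

\bibitem{Bl} R. E. Blahut, Transform techniques for error control codes, \emph{IBM J. Res. Develop.} 23 (1979).

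\bibitem{CFKLLS} R. Canetti, J. Friedlander, S. Konyagin, M. Larsen, D. Lieman and I. Shparlinski, On the statistical properties of Diffie--Hellman distributions, \emph{Israel J. Math.} 120 (2000).

\bibitem{CU} L. Carlitz and S. Uchiyama, Bounds for exponential sums, \emph{Duke Math. J.} 24 (1957).

\bibitem{CB} W. Crawley-Boevey, On homomorphisms from a fixed representation to a general representation of a quiver, \emph{Trans. Amer. Math. Soc.} 348 (1996).

\bibitem{DM} P. Delsarte and R. J. McEliece, Zeros of functions in finite Abelian group algebras, \emph{Amer. J. Math.} 98 (1976).

\bibitem{DeMa} H. Derksen and V. Makam, Polynomial degree bounds for matrix semi-invariants, \emph{Adv. Math.} 310 (2017).

\bibitem{EKL} S. Evra, E. Kowalski and A. Lubotzky, Good cyclic codes and the uncertainty principle, \emph{Enseign. Math.} 63 (2017).

\bibitem{Fl} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} 37 (1962).

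\bibitem{FR} M. Fortin and C. Reutenauer, Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank, \emph{S\'em. Lothar. Combin.} 52 (2004).

\bibitem{GJ} W. Gay and F. G. Jeronimo, Asymptotically good quantum locally testable codes, arXiv:2609.20780.

\bibitem{GR} B. Green and I. Z. Ruzsa, Sets with small sumset and rectification, \emph{Bull. London Math. Soc.} 38 (2006).

\bibitem{HDH} H. Huang, H. Deng and S. Hu, Divisibility of trace codes, arXiv:2605.19857.

\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, Non-commutative Edmonds' problem and matrix semi-invariants, arXiv:1508.00690.

\bibitem{KL} T. Kaufman and S. Lovett, New extension of the Weil bound for character sums with applications to coding, in \emph{Proc. 52nd IEEE FOCS}, 2011.

\bibitem{KVV} I. Klep, V. Vinnikov and J. Vol\v{c}i\v{c}, Multipartite rational functions, arXiv:1509.03316.

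\bibitem{vLW} J. H. van Lint and R. M. Wilson, On the minimum distance of cyclic codes, \emph{IEEE Trans. Inform. Theory} 32 (1986).

\bibitem{Tao} T. Tao, An uncertainty principle for cyclic groups of prime order, \emph{Math. Res. Lett.} 12 (2005).

\bibitem{Vo} J. F. Voloch, On the duals of binary BCH codes, \emph{IEEE Trans. Inform. Theory} 47 (2001).

\end{thebibliography}

\end{document}
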